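\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Noncompact hypersurfaces as level sets]{Noncompact hypersurfaces as level sets of solutions to an elliptic PDE: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
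Enciso and Peralta-Salas proved that a $C^1$-small diffeomorphism of $\RR^n$ carries any tentacled hypersurface onto a union of components of a level set of a global solution to $(\De-k^2)u=0$. We give a short proof of this theorem in which every estimate takes place on a compact set. Its only nonelementary ingredient is the classical Runge theorem of Lax and Malgrange. As the geometry at infinity plays no role, the proof applies to every properly embedded hypersurface without compact components, and the diffeomorphism is small in any strong $C^p$ topology. The Helmholtz equation and joint level sets are covered as well.
\end{abstract}
\maketitle

\section{Introduction}

A problem of Rubel~\cite[Problem 3.20]{CCH80} asks for a topological description of the harmonic functions on $\RR^n$. A first step is to decide which hypersurfaces occur, up to a diffeomorphism of the ambient space, as components of their level sets. Compact hypersurfaces are excluded by the maximum principle, so one is forced to control a level set all the way to infinity.

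The basic result on this matter is due to Enciso and Peralta-Salas~\cite[Theorem 1.1]{EP13}; see also their survey~\cite{EP16}. It concerns {\em tentacled}\/ hypersurfaces. These have finitely many components, each of which bounds either a domain whose ends are finitely many straight half-cylinders or a periodic analog of such a domain~\cite[Definitions 5.1 and 6.1]{EP13}. The theorem says that a diffeomorphism, arbitrarily $C^1$-close to the identity, maps any tentacled hypersurface onto a union of components of a level set of a global solution to $(\De-k^2)u=0$.

In the proof given in~\cite{EP13}, which is the only one we know of, a local solution is built along the entire hypersurface and is then approximated in a single step. All the bounds must therefore be uniform at infinity. This calls for a noncompact version of Thom's isotopy theorem, an approximation theorem on unbounded sets, $C^2$ exponential decay estimates for Dirichlet Green's functions, and spectral bounds, which in the periodic case come from Floquet theory. It is also the reason for the rigid shape of the ends, and it suggests the following

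\begin{question}\label{Q.1}
Can one realize a noncompact hypersurface as a level set without any uniform estimates, and hence without any assumption on its ends?
\end{question}

Our purpose is to show that one can, and that the proof becomes much shorter as a result. Throughout, $n\geq2$, and submanifolds are smooth, oriented, properly embedded and without boundary. They may have infinitely many components.

\begin{theorem}\label{T.main}
Let $L$ be a hypersurface of $\RR^n$ without compact components. Take real constants $\la$ and $c$, an integer $p\geq1$ and a positive continuous function $\ep$ on $\RR^n$. Then there are a solution $u$ of the equation $(\De-\la)u=0$ in $\RR^n$ and a smooth diffeomorphism $\Phi$ of $\RR^n$, with
\begin{equation}\label{close}
|D^\al(\Phi-\id)(x)|<\ep(x)\qquad\text{for all }x\in\RR^n\text{ and }|\al|\leq p\,,
\end{equation}
such that $\Phi(L)$ is a union of connected components of $u^{-1}(c)$ and $\nabla u$ does not vanish on $\Phi(L)$.
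\end{theorem}

A component of a tentacled hypersurface is never compact, since it either contains the lateral boundary of a half-cylinder or is invariant under a nontrivial translation. Thus \cite[Theorem 1.1]{EP13}, for both finite and infinite type, follows by taking $\la=k^2$, $p=1$ and $\ep$ constant. The result on algebraic hypersurfaces~\cite[Corollary 1.2]{EP13} is also a direct special case. Moreover, a harmonic function that is constant on a compact hypersurface is constant in the enclosed domain, and hence everywhere. For the Laplace equation we therefore get a characterization:

\begin{corollary}
A hypersurface can be mapped by a diffeomorphism of $\RR^n$ onto a union of components of a level set of a harmonic function in $\RR^n$ if and only if none of its components is compact.
\end{corollary}

The idea of combining a local solution, Runge approximation and stability of level sets is that of Enciso and Peralta-Salas. The way we implement it borrows from complex approximation theory, for which~\cite{FFW20} is a general reference. Solving an equation to high order along a submanifold and removing the error in a thin tube is a device of H\"ormander and Wermer~\cite{HW68}. The induction over an exhaustion goes back to Carleman~\cite{Ca27}, and our compact sets are obtained by filling in holes, as in Rosay and Rudin's proof of Arakelian's theorem~\cite{RR89}. Related schemes were used for curves in $\mathbb{C}^n$ by Buzzard and Forstneri\v{c}~\cite{BF97} and for totally real sets by Manne, Wold and {\O}vrelid~\cite{MWO11}. Carleman-type theorems are also known for harmonic functions~\cite{GG95}, but approximation on $L$ alone does not determine the shape of a nearby level set. What we add is to place the stability argument inside the induction, so that the hypersurface moves at each step.

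Section~\ref{S.guide} explains the strategy and fixes the notation. Sections~\ref{S.stab} and~\ref{S.approx} contain three elementary lemmas, from which Theorem~\ref{T.main} is derived in Section~\ref{S.proof}. In Section~\ref{S.joint} we extend the theorem to higher codimension. No result of~\cite{EP13} is used.

\section{Strategy of proof}\label{S.guide}

Write $P:=\De-\la$ and fix the level $c$. We call $f\in C^\infty(\RR^n)$ a {\em defining function}\/ of a hypersurface $L$ if $f=c$ and $\nabla f\neq0$ at every point of $L$. The function may take the value $c$ elsewhere too. By the implicit function theorem the closed set $L$ is then open in $f^{-1}(c)$, so it is a union of components of this level set. Every hypersurface has a defining function: use a partition of unity to glue local ones that increase in the direction of the positive normal.

We start from any defining function and turn it into a solution on larger and larger balls. Suppose that it already solves the equation near a compact set~$K$. The passage to a larger ball has two stages.\smallskip

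\noindent{\em Stage 1: A local solution.} After a correction that does not move $L$, a perturbation of size $O(\de^2)$ makes the function a solution in a tube of width $\de$ around a large compact piece of $L$. The level set moves by $O(\de^2)$, so this piece stays inside the tube when $\de$ is small.

\noindent{\em Stage 2: Approximation.} With $\de$ now fixed, we approximate this local solution by a global one near $K$ and the displaced piece of $L$, and splice the global solution in with a cutoff. This moves the level set again, by as little as we wish.\smallskip

Each step changes the function only on a compact set, so stability is elementary. The constants may grow arbitrarily fast from one step to the next, because the small parameters are chosen after them.

\subsection*{Notation}

We denote by $B_r$ the open ball of radius $r$ centered at the origin, and `near' a set means in some open neighborhood of it. We set $\|f\|_{C^p(A)}:=\max_{|\al|\leq p}\sup_A|D^\al f|$, omitting $A$ when it is $\RR^n$, and we always take $p\geq1$. We will use the standard facts that a smooth map $\Theta:\RR^n\to\RR^n$ with $\|\Theta-\id\|_{C^1}\leq\frac1{2n}$ is an orientation-preserving diffeomorphism, and that $\|\Theta^{-1}-\id\|_{C^p}$ tends to zero with $\|\Theta-\id\|_{C^p}$.

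Let $E$ be a real, locally integrable fundamental solution of $P$ (the Newton or Yukawa kernel, or the real part of the Helmholtz kernel). For $h\in C^\infty_0(B_r)$ we have
\begin{equation}\label{conv}
P(E*h)=h\,,\qquad \|E*h\|_{C^p(B_r)}\leq\|E\|_{L^1(B_{2r})}\,\|h\|_{C^p}\,.
\end{equation}

\section{A stability lemma}\label{S.stab}

In this section we prove the compactly supported form of Thom's isotopy theorem (cf.~\cite[Theorem 20.2]{AR67}) that we need, keeping track of how far the level set moves. The diffeomorphism simply slides each point along a gradient line.

\begin{lemma}\label{L.stab}
Let $f$ be a defining function of $L$, let $Q$ be a closed ball and let $W$ be an open set containing $L\cap Q$. Suppose that the functions $g_i\in C^\infty(\RR^n)$ equal $f$ outside $Q$ and that $\|g_i-f\|_{C^p(W)}\to0$. Then for large $i$ there are diffeomorphisms $\Psi_i$ of $\RR^n$, equal to the identity outside $Q$, such that $g_i\circ\Psi_i=f$ near $L$ and
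\[
\|\Psi_i-\id\|_{C^p}\to0\,,\qquad \|\Psi_i-\id\|_{C^0}\leq C\|g_i-f\|_{C^0(W)}\,,
\]
with $C$ independent of $i$.
\end{lemma}

\begin{proof}
Shrinking $W$, we can assume that $\nabla f\neq0$ in $W$. The local flow $\vp_t$ of $\nabla f/|\nabla f|^2$ in $W$ satisfies $f\circ\vp_t=f+t$. Take $\chi\in C_0^\infty(W)$ equal to $1$ near $L\cap Q$ and set
\[
t_i:=\chi\,(g_i-f)\,,\qquad \Theta_i(x):=\vp_{t_i(x)}(x)\,,
\]
with $\Theta_i:=\id$ outside $W$. The functions $t_i$ are supported in the compact set $Q\cap\supp\chi$, and $\|t_i\|_{C^p}\to0$. Hence $\Theta_i$ is well defined and smooth for large $i$, with $\|\Theta_i-\id\|_{C^p}\to0$ and $\|\Theta_i-\id\|_{C^0}\leq C\|t_i\|_{C^0}$. For large $i$ it thus has a smooth inverse $\Psi_i$, which is the identity outside $Q$ and obeys the stated estimates.

By construction $f\circ\Theta_i=f+t_i$, and this equals $g_i$ outside the compact set $Z:=Q\cap\supp(1-\chi)$. As $Z$ is at a positive distance from $L$, it does not meet $\Psi_i(L)$ for large $i$. Therefore $g_i\circ\Psi_i=f$ near $L$.
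\end{proof}

\section{Local solutions and global approximation}\label{S.approx}

We begin with the local solutions of Stage~1. To construct them, we first make $Pf$ vanish to high order on $L$, which is an algebraic matter, and then remove the remaining error in a thin tube by a convolution.

\begin{lemma}\label{L.local}
Let $f$ be a defining function of $L$, let $Q$ be a closed ball and fix~$p$. There are smooth functions $\tf$ and $v_\de$ on $\RR^n$, for all small $\de>0$, such that:
\begin{enumerate}
\item[(i)] $\tf=f$ outside $\supp Pf$, and $\tf$ agrees with $f$ to first order on $L$.
\item[(ii)] $Pv_\de=0$ outside $\supp Pf$, and also in the $\de$-neighborhood of $L\cap Q$.
\item[(iii)] $\|v_\de-\tf\|_{C^p(Q)}\leq C\de^2$, with $C$ independent of $\de$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\rho:=f-c$ and take $\theta\in C^\infty(\RR^n)$ with $\theta|\nabla\rho|^2=1$ near $L$. For any smooth function $a$ and any integer $N\geq0$,
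\[
P(\rho^{N+2}a)=(N+2)(N+1)\,\rho^N|\nabla\rho|^2a+\rho^{N+1}T_Na\,,
\]
where $T_Na:=(N+2)(a\De\rho+2\nabla\rho\cdot\nabla a)+\rho\, Pa$. Starting from $f_0:=f$ and $b_0:=Pf$, define
\[
a_N:=-\frac{\theta\, b_N}{(N+2)(N+1)}\,,\qquad f_{N+1}:=f_N+\rho^{N+2}a_N\,,\qquad b_{N+1}:=T_Na_N\,.
\]
By induction, $a_N$ and $b_N$ are supported in $\supp Pf$, and $Pf_N=\rho^Nb_N$ near $L$. Thus $\tf:=f_{p+2}$ satisfies~(i), and for small $\de$ and $|\al|\leq p$ we have
\[
|D^\al P\tf|\leq C\de^{p+2-|\al|}\qquad\text{in the $3\de$-neighborhood of }L\cap Q\,.
\]

By mollifying the indicator function of the $2\de$-neighborhood of $L\cap Q$, we obtain a cutoff $\chi_\de$ that equals $1$ in the $\de$-neighborhood, vanishes outside the $3\de$-neighborhood and satisfies $|D^\al\chi_\de|\leq C\de^{-|\al|}$ for $|\al|\leq p$. Leibniz's rule gives $\|\chi_\de P\tf\|_{C^p}\leq C\de^2$. By~\eqref{conv}, the function
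\[
v_\de:=\tf-E*(\chi_\de P\tf)
\]
satisfies (iii) and the identity $Pv_\de=(1-\chi_\de)P\tf$, which implies~(ii).
\end{proof}

Stage~2 rests on the following classical form of Runge's theorem; see~\cite[Theorem 3.10.7]{Na68} or~\cite[Theorem 4.4.5]{Ho90}.

\begin{theorem}[Lax--Malgrange]\label{T.LM}
Let $U\subset\RR^n$ be an open set whose complement has no compact components. Then every solution of $Pv=0$ in $U$ is a limit of solutions in $\RR^n$, uniformly with all derivatives on compact subsets of $U$.
\end{theorem}

By a {\em hole}\/ of a closed set we mean a bounded component of its complement. Diffeomorphisms of $\RR^n$ take holes to holes. We will apply Theorem~\ref{T.LM} near a compact set $S$ without holes, which is possible because every open set $U_0$ with $S\subset U_0\subset B_r$ contains a neighborhood $U$ of $S$ as in the theorem. Indeed, the compact set $\overline{B_r}\setminus U_0$ lies in the connected open set $\RR^n\setminus S$, and hence in a compact connected subset $Z$ of it. Since $Z\supset\pd B_r$, the complement of $U:=B_r\setminus Z$ is connected and unbounded.

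The next lemma supplies the sets without holes. It is the only place where the hypothesis on the components of $L$ enters.

\begin{lemma}\label{L.holes}
Let $L$ be a hypersurface without compact components. Then:
\begin{enumerate}
\item[(i)] $L$ has no holes.
\item[(ii)] Every ball $B_r$ lies in a compact set $K$ such that $K\cup L$ has no holes.
\item[(iii)] If $K,Q$ are compact and $K\cup L$ has no holes, then neither does $K\cup(L\cap Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each point of $L$ has arbitrarily small neighborhoods $V$ that $L$ cuts into two connected halves, both having $L\cap V$ in their closure. If the point is on the boundary of a hole $H$, then $H$ contains one of the halves, so $L\cap V\subset\pd H$. Thus the nonempty compact set $\pd H\subset L$ is open in $L$, and $L$ would have a compact component.

(ii) Consider the holes of $\overline{B_r}\cup L$. None of them lies outside $\overline{B_{r+1}}$, for its boundary would be contained in $L$ and it would be a hole of $L$. Only finitely many meet $\pd B_{r+1}$, because this sphere is covered by finitely many open sets $V$, disjoint from $\overline{B_r}$, such that $V\setminus L$ has at most two components. The rest lie in $B_{r+1}$. Hence the union $H$ of all the holes is bounded. With $K:=\overline{B_r}\cup\overline H$, the complement of $K\cup L$ is the union of the unbounded components of $\RR^n\setminus(\overline{B_r}\cup L)$.

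(iii) Since $L$ has empty interior, each component of the complement of $K\cup(L\cap Q)$ meets a component of the complement of $K\cup L$. It therefore contains the latter, which is unbounded.
\end{proof}

\section{Noncompact level sets}\label{S.proof}

We can now carry out the step described in Section~\ref{S.guide}. The hypersurfaces in this section have no compact components.

\begin{proposition}\label{P.step}
Let $f$ be a defining function of $L$ with $Pf=0$ near a compact set $K\subset B_R$, and suppose that $K\cup L$ has no holes. For any $p$ and any $\eta>0$ there are a function $g\in C^\infty(\RR^n)$ and a diffeomorphism $\Psi$ of $\RR^n$, equal to the identity outside $Q:=\overline{B_{R+1}}$, such that:
\begin{enumerate}
\item[(i)] $Pg=0$ in $B_R$.
\item[(ii)] $g\circ\Psi$ agrees with $f$ to first order on $L$.
\item[(iii)] $\|\Psi-\id\|_{C^p}<\eta$ and $\|g-f\|_{C^p(\Psi(K))}<\eta$.
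\end{enumerate}
\end{proposition}

\begin{proof}
Take $\tf$ and $v_\de$ from Lemma~\ref{L.local}, and a cutoff $\zeta\in C^\infty_0(B_{R+1})$ equal to $1$ in~$B_R$. The functions
\[
F_\de:=\tf+\zeta\,(v_\de-\tf)
\]
equal $\tf$ outside $Q$ and satisfy $\|F_\de-\tf\|_{C^p}=O(\de^2)$. Lemma~\ref{L.stab}, applied to $\tf$ along a sequence $\de\to0$, gives diffeomorphisms $\Psi_\de$ with $F_\de\circ\Psi_\de=\tf$ near $L$ and $\|\Psi_\de-\id\|_{C^0}=O(\de^2)$. We fix $\de$ so small that
\begin{gather}
\|F_\de-\tf\|_{C^p}<\eta/2\,,\qquad \|\Psi_\de-\id\|_{C^p}<\eta/2\,,\label{small}\\
\|\Psi_\de-\id\|_{C^0}<\de<\dist(K,\supp Pf)\,,\label{tube}
\end{gather}
the distance being infinite if either set is empty.

By~\eqref{tube} and Lemma~\ref{L.local}(ii), $Pv_\de=0$ near the compact set
\[
S:=\Psi_\de\big(K\cup(L\cap Q)\big)\,,
\]
which has no holes by Lemma~\ref{L.holes}(iii). Theorem~\ref{T.LM} then provides an open set $W\supset S$ and solutions $w_i$ of $Pw_i=0$ in $\RR^n$ with $\|w_i-v_\de\|_{C^p(W)}\to0$. The functions
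\[
g_i:=F_\de+\zeta\,(w_i-v_\de)
\]
equal $w_i$ in $B_R$, equal $F_\de$ outside $Q$, and satisfy $\|g_i-F_\de\|_{C^p(W)}\to0$. Moreover, $F_\de$ is a defining function of $\Psi_\de(L)$, and $\Psi_\de(L)\cap Q\subset S\subset W$ because $\Psi_\de(Q)=Q$. A second application of Lemma~\ref{L.stab} yields diffeomorphisms $\Psi_i'$ with $g_i\circ\Psi_i'=F_\de$ near $\Psi_\de(L)$ and $\|\Psi'_i-\id\|_{C^p}\to0$.

Set $g:=g_i$ and $\Psi:=\Psi_i'\circ\Psi_\de$. Then (i) is clear, and (ii) holds since $g\circ\Psi=\tf$ near~$L$. The compact set $\Psi_\de(K)$ lies in the open set $W\setminus\supp Pf$, where $\tf=f$, and so does $\Psi(K)$ for large $i$. Hence (iii) follows from~\eqref{small} when $i$ is large enough.
\end{proof}

It remains to iterate. The first-order data along $L$ are preserved exactly at each step, so the gradient cannot degenerate in the limit.

\begin{proof}[Proof of Theorem~\ref{T.main}]
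We can assume that $\ep\leq\frac1{2n}$. By Lemma~\ref{L.holes}, there are compact sets $K_0:=\emptyset$ and $K_j\supset B_{j+1}$ ($j\geq1$) such that no $K_j\cup L$ has holes. Let $u_0$ be a defining function of $L$ and let $\Phi_0:=\id$. We will construct smooth functions $u_j$ and diffeomorphisms $\Phi_j$ with the following properties:
\begin{enumerate}
\item[(a)] $Pu_j=0$ near $\Phi_j(K_j)$.
\item[(b)] $u_j\circ\Phi_j$ agrees with $u_0$ to first order on $L$.
\item[(c)] If $j\geq1$, then $|D^\al(\Phi_j-\Phi_{j-1})|\leq2^{-j-1}\ep$ in $\RR^n$ for $|\al|\leq p+j$.
\item[(d)] If $j\geq2$, then $\|u_j-u_{j-1}\|_{C^j(B_{j-1})}\leq2^{-j}$.
\end{enumerate}
Notice that, by (c), each $\Phi_j$ moves points by less than $1$.

These conditions are trivial for $j=0$. Assume that they hold up to $j-1$, and choose $R$ with $K_{j-1}\cup K_j\subset B_{R-1}$. We apply Proposition~\ref{P.step} to the function $u_{j-1}$, the hypersurface $\Phi_{j-1}(L)$ and the compact set $\Phi_{j-1}(K_{j-1})$, with $p+j$ in place of $p$ and $\eta\leq2^{-j}$, and we set
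\[
u_j:=g\,,\qquad \Phi_j:=\Psi\circ\Phi_{j-1}\,.
\]
Then (b) holds. The difference $\Phi_j-\Phi_{j-1}=(\Psi-\id)\circ\Phi_{j-1}$ is supported in the compact set $\Phi_{j-1}^{-1}(\overline{B_{R+1}})$, which does not depend on $\eta$. The chain rule thus gives (c) if $\eta$ is small enough. In turn, this implies that $\Phi_j(K_j)\subset B_R$, which proves (a), and that $\Phi_j(K_{j-1})\supset B_{j-1}$ for $j\geq2$, which proves~(d).

By (c), the maps $\Phi_j$ converge uniformly with all their derivatives to a smooth map $\Phi$ that satisfies~\eqref{close}. It is a diffeomorphism because $\ep\leq\frac1{2n}$. By (d), the functions $u_j$ converge with all their derivatives on compact sets to a function $u$. As $Pu_j=0$ in $B_j\subset\Phi_j(K_j)$, we have $Pu=0$ in $\RR^n$. Finally, (b) shows that $u\circ\Phi$ agrees with $u_0$ to first order on $L$. Hence $u$ is a defining function of $\Phi(L)$, and the theorem follows.
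\end{proof}

\section{Joint level sets}\label{S.joint}

The same argument works in higher codimension, where compact components are no longer an obstruction. The resulting statement contains~\cite[Theorem 1.4]{EP13}.

\begin{theorem}
Let $L$ be a submanifold of $\RR^n$ of codimension $m\geq2$ with trivial normal bundle. Take real constants $\la_r,c_r$ $(1\leq r\leq m)$, and let $p$ and $\ep$ be as in Theorem~\ref{T.main}. Then there are solutions $u^r$ of $(\De-\la_r)u^r=0$ in $\RR^n$ and a diffeomorphism $\Phi$ satisfying~\eqref{close} such that $\Phi(L)$ is a union of connected components of the joint level set $\{u^1=c_1,\dots,u^m=c_m\}$.
\end{theorem}

\begin{proof}
A defining function is now a smooth map $f=(f^1,\dots,f^m):\RR^n\to\RR^m$ that equals $(c_1,\dots,c_m)$ and has rank $m$ at each point of $L$. One is obtained by cutting off the fiber coordinates of a trivialized tubular neighborhood and adding the constants $c_r$. We let $P$ act as $\De-\la_r$ on the $r$-th component, and check the three lemmas.

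In Lemma~\ref{L.stab}, shrink $W$ so that $f$ has rank $m$ there, and let $X_1,\dots,X_m$ be the basis dual to $\nabla f^1,\dots,\nabla f^m$ in the span of these gradients. For small $t\in\RR^m$, let $\vp_t$ be the time-one local flow of $\sum_rt_rX_r$. Then $f\circ\vp_t=f+t$, and the rest of the proof is unchanged.

The proof of Lemma~\ref{L.local} applies to each $f^r$ separately, as it only uses that $f^r=c_r$ and $\nabla f^r\neq0$ on the closed set $L$. In Lemma~\ref{L.holes}, removing $L$ does not disconnect any connected open set. This gives~(i), and (ii) and~(iii) follow as before.

The proofs in Section~\ref{S.proof} now carry over word for word, with Theorem~\ref{T.LM} applied to each component.
\end{proof}

\end{document}
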